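\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Out}{Out}
\newcommand{\F}{\mathcal F}
\newcommand{\Lam}{\mathcal L}
\newcommand{\from}{\colon}
\newcommand{\abs}[1]{\lvert #1\rvert}

\title{Counting folds: a short proof of the\\
Handel--Mosher bound on expansion factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Handel and Mosher proved that if $\lambda$ and $\mu$ are paired expansion
factors of an outer automorphism of the free group $F_n$ and of its inverse,
then $\log\mu/\log\lambda$ is bounded in terms of $n$. We give a short proof
by counting the folds in an arbitrary Stallings factorization. One argument
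covers both the fully irreducible case and the general case, and it gives
the explicit bound $8n-4$.
\end{abstract}

\section{Introduction}

Let $F_n$ be the free group of rank $n\ge2$ and let $\Out(F_n)$ be its outer
automorphism group. An element $\phi\in\Out(F_n)$ is \emph{fully irreducible}
if no positive power of $\phi$ fixes the conjugacy class of a proper
nontrivial free factor. Like a pseudo-Anosov mapping class, such a $\phi$ has
an expansion factor, which is the exponential rate at which its iterates
lengthen conjugacy classes. Inversion preserves the expansion factor of a
pseudo-Anosov mapping class, but in $\Out(F_n)$ it need not. Handel and
Mosher \cite{HM} showed that the logarithm of the expansion factor changes by
at most a multiplicative constant depending on $n$. The purpose of this paper
is to give an elementary proof of their theorem, in the following form.

\begin{thm}\label{irreducible}
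Suppose that $\phi\in\Out(F_n)$ is fully irreducible, and let $\lambda$ and
$\mu$ be the expansion factors of $\phi$ and $\phi^{-1}$. Then
\[
\frac1{8n-4}\ \le\ \frac{\log\mu}{\log\lambda}\ \le\ 8n-4 .
\]
\end{thm}

A general $\phi\in\Out(F_n)$ has a finite set $\Lam(\phi)$ of attracting
laminations, each with its own expansion factor. Matching laminations that
have the same supporting free factor gives a bijection between $\Lam(\phi)$
and $\Lam(\phi^{-1})$ \cite[Lemma 3.2.4]{BFH}, and the expansion factors of
matched laminations are said to be \emph{paired}. The general theorem of
\cite{HM} holds with the same constant.

\begin{thm}\label{general}
The inequalities of Theorem~\ref{irreducible} hold for every
$\phi\in\Out(F_n)$ and all paired expansion factors $\lambda$ of $\phi$ and
$\mu$ of $\phi^{-1}$.
\end{thm}

The proof in \cite{HM} builds a folding sequence whose inverse can be
controlled, by a downward induction on the length of a filtration.
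Algom-Kfir and Bestvina \cite{AB} gave a second proof in the irreducible
case. They make the Finsler norm of the Lipschitz metric on Outer Space
quasi-symmetric by adding the derivative of a potential, which is assembled
from shortest loops in the mod~$2$ homology classes of all double covers.
Their constant has order $8^n$. Syrigos \cite{Syr} carried that construction
over to the outer spaces of free products, where it also applies to reducible
elements. Dowdall, Kapovich and Leininger \cite{DKL} showed that no constant
independent of $n$ works in Theorem~\ref{irreducible}. In
Theorem~\ref{general} linear growth in $n$ is the best possible; see
Remark~\ref{lower}.

\subparagraph{Methods of proof.}
Both theorems follow from Proposition~\ref{main}, whose simplest case is
this. If $f$ is a homotopy equivalence of rank $n$ graphs and the images of
the edges have total length $L$, then tightening the $f$-image of a circuit
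divides its length by at most $(3L)^{8n-4}$.

To prove it, subdivide and factor $f$ into folds of single edges, in any
order. Call $m$ the \emph{scale} of a fold if, among the circuits that the
fold shortens, the shortest has length $m$ afterwards. There are two
observations.
\begin{itemize}
\item A fold of scale $m$ divides the length of any circuit by at most
$1+4/m$ (Lemma~\ref{one fold}).
\item At most $(2n-1)(t+2)$ of the folds have scale at most $t$
(Lemma~\ref{counting}).
\end{itemize}
By the second, the $j^{\rm th}$ smallest scale is at least about $j/(2n-1)$.
The product of the factors $1+4/m$ therefore telescopes to a power of $L$.
For Theorem~\ref{general} the only change is that length counts just the
edges of one stratum.

\paragraph{Remark.}
The step that we believe to be new is the count in Lemma~\ref{counting},
which takes the place of the induction in \cite{HM} and of the potential in
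\cite{AB}. The other ingredients have precedents. Folds are due to Stallings
\cite{Sta}. Following the Betti numbers of a subgraph as it is pushed forward
is a device used in \cite[Section~7]{HM}. Estimating the backward stretch one
small step at a time, and recovering expansion factors from high iterates,
are as in \cite{AB}. The cutting of circuits in Lemma~\ref{one fold} is a
relative of White's reduction to candidate loops
\cite[Proposition~3.15]{FM}. No result of \cite{HM}, \cite{AB} or \cite{Syr}
is used. Train track theory serves only to express expansion factors as
growth rates.

\section{Preliminaries}\label{prelim}

\paragraph{Graphs and colors.}
Graphs are finite. They may be disconnected and may have vertices of any
valence. We write $b_0$ and $b_1$ for Betti numbers and $\bar u$ for the
reverse of an edge path $u$. A \emph{circuit} is a nontrivial, cyclically
reduced, closed edge path, read as a cyclic word. A \emph{graph map}
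$f\from G\to G'$ sends vertices to vertices and edges to edge paths, which
may be trivial or unreduced. For a circuit $\gamma$, we write $f(\gamma)$ for
the concatenation of the images of its edges and $f_\#(\gamma)$ for the
result of tightening, that is, cyclically reducing, $f(\gamma)$. We call $f$
\emph{$\pi_1$-injective} if $f_\#(\gamma)$ is never trivial. A homotopy
equivalence $f$ induces a bijection $f_\#$ on circuits.

A graph is \emph{colored} if each of its edges is declared red or white. For
an edge path $u$ in a colored graph, $\abs u$ is the number of red edges in
$u$, counted with multiplicity and without tightening. If $f\from G\to G'$ is
a graph map and $G'$ is colored, put
\[
L(f)=\sum_e\abs{f(e)},
\]
where $e$ runs over the unoriented edges of $G$.

\paragraph{Expansion factors.}
A \emph{marked graph} $G$ is a connected graph with an identification of
$\pi_1(G)$ with $F_n$ up to conjugation. Its circuits correspond to the
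nontrivial conjugacy classes of $F_n$. The noncontractible components of a
subgraph $K$ determine a free factor system $\F(K)$, which \emph{carries} a
conjugacy class or a lamination exactly when the realization of that class or
lamination in $G$ lies in $K$.

A relative train track map $f\from G\to G$ representing $\phi$ comes with
$f$-invariant subgraphs $\emptyset=G_0\subset\dots\subset G_N=G$, and
$\phi(\F(G_r))=\F(G_r)$ for each $r$. The \emph{stratum} $H_r$ consists of
the edges of $G_r$ that are not in $G_{r-1}$. Its transition matrix records
how often the image of each edge of $H_r$ crosses each edge of $H_r$. The
stratum is \emph{EG} if this matrix is irreducible with Perron--Frobenius
eigenvalue greater than one. We need the following standard facts.

\begin{description}
\item[(T1)] Every $\phi$ has a relative train track representative
\cite[Theorem~5.12]{BH}. It can be chosen so that each member of a given
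nested sequence of $\phi$-invariant free factor systems has the form
$\F(G_r)$ \cite[Theorem~2.19]{FH}; see also \cite[Proposition~1.3]{Lym}. If
$\phi$ is fully irreducible, there is a representative with just one stratum,
which is EG and whose eigenvalue is the expansion factor of $\phi$
\cite[Theorem~1.7]{BH}.

\item[(T2)] If $e$ is an edge of an EG stratum $H_r$ and $k\ge0$, then no
edge of $H_r$ cancels when $f^k(e)$ is tightened \cite[Lemma~5.8]{BH}.

\item[(T3)] Passing from $\phi$ to $\phi^p$, $p\ge1$, preserves the
attracting laminations and their pairing and raises expansion factors to the
power $p$. Some such power fixes each element of $\Lam(\phi)$. Suppose that
$\phi$ itself does. Then for each $\Lambda\in\Lam(\phi)$ and each relative
train track representative, the highest stratum crossed by leaves of
$\Lambda$ is EG, and its eigenvalue is the expansion factor of $\Lambda$
\cite[Section~3.1 and Proposition~3.3.3]{BFH}.

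\item[(T4)] Paired laminations, having the same supporting free factor, are
carried by the same free factor systems
\cite[Corollary~2.6.5 and Lemma~3.2.4]{BFH}.
\end{description}

For sequences indexed by $k\ge0$, the notation $A_k\lesssim B_k$ means that
$A_k\le CB_k$ for some $C$ independent of $k$. The constant may depend on
everything else.

\begin{lemma}\label{growth}
Suppose that $H_r$ is an EG stratum, with eigenvalue $\lambda$, of a relative
train track map $f\from G\to G$. Color the edges of $H_r$ red and all others
white. Then $L(f^k|G_r)\lesssim\lambda^k$, and there is a circuit
$\sigma\subset G_r$ such that $\lambda^k\lesssim\abs{f^k_\#(\sigma)}$.
\end{lemma}

\begin{proof}
By the Perron--Frobenius theorem,
$\lambda^k\lesssim\abs{f^k(e)}\lesssim\lambda^k$ for each red edge $e$. Edges
of $G_{r-1}$ have white images, so the first assertion follows.

Fix a red edge $e$. For large $j$ the path $f^j(e)$ has a subpath $EuE$ with
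$E$ an oriented red edge. Any two cyclically consecutive red edges of the
closed path $f^k(Eu)$, together with the white path between them, form a
subpath of $f^k(EuE)$ and hence of $f^{k+j}(e)$. By (T2) they do not cancel.
Thus $Eu$ tightens to a circuit $\sigma$ with
$\abs{f^k_\#(\sigma)}=\abs{f^k(Eu)}\ge\abs{f^k(E)}$.
\end{proof}

\section{The Main Proposition}

We state the main estimate here and deduce the theorems from it. Its proof,
in Sections~\ref{folding} and~\ref{proof}, makes no use of train tracks.

\begin{prop}\label{main}
Suppose that $f\from G\to G'$ is a $\pi_1$-injective graph map, that
$b_1(G)\le n$, and that $G'$ is colored. Suppose further that
\begin{description}
\item[$(*)$] every circuit $\gamma\subset G$ with $\abs{f_\#(\gamma)}=0$ has
$\abs{f(\gamma)}=0$.
\end{description}
Then every circuit $\gamma\subset G$ satisfies
\[
\abs{f(\gamma)}\ \le\ \bigl(3L(f)\bigr)^{8n-4}\,\abs{f_\#(\gamma)} .
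\]
\end{prop}

Condition $(*)$ is automatic when all edges of $G'$ are red.

\begin{proof}[Proposition~\ref{main} implies Theorem~\ref{irreducible}]
Use (T1) to choose one-stratum representatives $f\from G\to G$ of $\phi$ and
$g\from G'\to G'$ of $\phi^{-1}$, and color all edges red. Let
$\sigma\subset G'$ be the circuit that Lemma~\ref{growth} provides for $g$,
and let $\gamma_k\subset G$ be the circuit in the conjugacy class of
$g^k_\#(\sigma)$. Then $f^k_\#(\gamma_k)=\gamma_0$, and
\begin{equation}\label{chain}
\mu^k\lesssim\abs{g^k_\#(\sigma)}\lesssim\abs{\gamma_k}
\le\abs{f^k(\gamma_k)}\le\bigl(3L(f^k)\bigr)^{8n-4}\abs{\gamma_0}
\lesssim\lambda^{(8n-4)k}.
\end{equation}
The first and last inequalities come from Lemma~\ref{growth}. The second
holds because a fixed graph map $h\from G\to G'$ that respects the markings
multiplies lengths by at most $L(h)$. The third holds because the $f^k$-image
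of a red edge contains a red edge. The fourth is Proposition~\ref{main}
applied to $f^k$. Taking $k^{\rm th}$ roots and letting $k\to\infty$ gives
$\mu\le\lambda^{8n-4}$. Now exchange $\phi$ and $\phi^{-1}$.
\end{proof}

\begin{proof}[Proposition~\ref{main} implies Theorem~\ref{general}]
Let $\Lambda^+$ and $\Lambda^-$ be the paired laminations with expansion
factors $\lambda$ and $\mu$. By (T3) we may assume that $\phi$ fixes every
element of $\Lam(\phi)\cup\Lam(\phi^{-1})$. Choose a relative train track map
$f\from G\to G$ for $\phi$, and let $H_r$ be the highest stratum crossed by
$\Lambda^+$. By (T1) there is a relative train track map $g\from G'\to G'$
for $\phi^{-1}$ such that
\[
\F(G'_a)=\F(G_{r-1})\qquad\text{and}\qquad\F(G'_b)=\F(G_r)
\]
for some $a$ and $b$. The second of these systems carries $\Lambda^+$ and the
first does not. By (T4) the same holds for $\Lambda^-$, so the highest
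stratum $H'_s$ crossed by $\Lambda^-$ has $a<s\le b$. By (T3), $H_r$ and
$H'_s$ are EG with eigenvalues $\lambda$ and $\mu$.

Color $H_r$ and $H'_s$ red and all other edges white. Define
$\sigma\subset G'_s$ and $\gamma_k\subset G$ as before. Since
$g^k_\#(\sigma)\subset G'_b$, we have $\gamma_k\subset G_r$. We claim that
\eqref{chain} holds with $f^k$ restricted to a map $G_r\to G_r$. Only the
second and fourth inequalities need a new justification.

For the second, the equality $\F(G_{r-1})=\F(G'_a)$ allows us to homotope $h$
so that it sends each noncontractible component of $G_{r-1}$ into $G'_a$ and
each contractible component to a vertex. As $a<s$, the white edges of $G_r$
then have white images, and so
$\abs{g^k_\#(\sigma)}\le\abs{h(\gamma_k)}\le L(h)\abs{\gamma_k}$.

For the fourth we verify $(*)$. If $\gamma\subset G_r$ and
$\abs{f^k_\#(\gamma)}=0$, then $\F(G_{r-1})$ carries $f^k_\#(\gamma)$. This
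system is $\phi$-invariant, so it carries $\gamma$. Hence $\gamma$ lies in
$G_{r-1}$, and so does $f^k(\gamma)$.

Thus $\mu\le\lambda^{8n-4}$, and by symmetry $\lambda\le\mu^{8n-4}$.
\end{proof}

The proposition also recovers the quasi-symmetry statement
\cite[Proposition~1.3]{HM}, which we did not need above. For marked graphs
$G,G'$ with all edges red, let $d(G,G')$ be the minimum of $\log L(f)$ over
graph maps $f\from G\to G'$ that respect the markings.

\begin{cor}
There is a constant $C_n$ such that $d(G',G)\le C_n\,d(G,G')$ whenever all
vertices of $G$ and $G'$ have valence at least three.
\end{cor}

\begin{proof}
Let $f$ realize $d(G,G')$. It is onto, so $L=L(f)\ge2$. Attach a loop $z$ at
a vertex $v$ of $G$ and a red loop $z'$ at $f(v)$, and set $f(z)=z'$. A
forest in $G$ or $G'$ has at most $2n-3$ edges. Thus a maximal tree
$T\subset G'$ determines a basis of $\pi_1(G',f(v))$ by reduced loops
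$w_1,\dots,w_n$ with fewer than $4n$ edges each. Let $u_i\subset G$ be the
reduced loop at $v$ whose image is homotopic to $w_i$ rel endpoints. Then
$u_iz$ is a circuit and $f_\#(u_iz)=w_iz'$, so Proposition~\ref{main} in rank
$n+1$ gives $\abs{f(u_iz)}\le4n(3L+3)^{8n+4}$. The edges collapsed by $f$
form a forest, so $u_i$ has at most $2n\abs{f(u_iz)}$ edges. Sending $T$ to
$v$ and the remaining edges of $G'$ to the $u_i$ defines a homotopy inverse
$g$ with $L(g)\le8n^3(3L+3)^{8n+4}$.
\end{proof}

\begin{remark}\label{lower}
The constant in Theorem~\ref{general} cannot be less than $n-1$. This is seen
by abelianizing, as in the lower bounds of Ladra, Silva and Ventura
\cite{LSV}. For $k\ge3$, the automorphism $x_i\mapsto x_{i+1}$ $(i<n)$,
$x_n\mapsto x_1x_2^k$ is a train track map of the rose with one aperiodic
stratum, so it has a single pair $\lambda,\mu$. Its matrix has characteristic
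polynomial $t^n-kt-1$, whence $\lambda^{n-1}\le k+1$. This polynomial has a
root in $(-2/k,0)$, and $\mu$ is at least the spectral radius of the inverse
on homology, so $\mu\ge k/2$. Let $k\to\infty$.
\end{remark}

\section{Folding}\label{folding}

Let $e_1$ and $e_2$ be oriented edges of the same color in a colored graph
$X$, with a common initial vertex and with terminal vertices $v_1\ne v_2$.
The quotient map $p\from X\to Y$ that identifies $e_1$ with $e_2$ is a
\emph{fold}. It is a homotopy equivalence, and $Y$ inherits a coloring. Put
$\tau=\bar e_1e_2$, a path from $v_1$ to $v_2$. A circuit \emph{crosses the
fold} if it contains $\tau$ or $\bar\tau$.

\begin{defn}
The fold $p$ is \emph{active} if $e_1$ and $e_2$ are red and some circuit
crosses it. The \emph{scale} of an active fold is the minimum of
$\abs{p_\#(\delta)}$ over the circuits $\delta$ that cross it.
\end{defn}

\begin{lemma}\label{one fold}
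Let $p\from X\to Y$ be a fold.
\begin{description}
\item[(1)] Every circuit $\gamma$ has $\abs{p_\#(\gamma)}\le\abs\gamma$, with
equality if $p$ is not active.
\item[(2)] If $p$ is active of scale $m$, then some circuit that crosses it
passes through at most $m+2$ distinct red edges.
\item[(3)] If $p$ is active of scale $m\ge1$, then every circuit $\gamma$ has
$\abs\gamma\le(1+4/m)\abs{p_\#(\gamma)}$.
\end{description}
\end{lemma}

\begin{proof}
The only pairs of oriented edges that $p$ identifies are $\{e_1,e_2\}$ and
$\{\bar e_1,\bar e_2\}$, and only the first pair has a common initial vertex.
So a reduced path or circuit containing neither $\tau$ nor $\bar\tau$ has
reduced image. This proves (1) and (3) for circuits that do not cross the
fold.

Suppose that $\gamma$ crosses the fold. The oriented edges
$e_1,e_2,\bar e_1,\bar e_2$ are distinct, so occurrences of $\tau$ and
$\bar\tau$ cannot overlap. Display all of them, with indices mod $k$:
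\[
\gamma=\tau_1u_1\tau_2u_2\cdots\tau_ku_k,\qquad\tau_i\in\{\tau,\bar\tau\}.
\]
Each $u_i$ is nontrivial, because $\tau$ is not closed and $\gamma$ is
reduced. The closed path $p(u_1)\cdots p(u_k)$ is homotopic to $p(\gamma)$,
and we claim that it is cyclically reduced. Consider a junction coming from a
subpath $x\tau y$ of $\gamma$, where $x$ and $y$ are edges; the case of
$\bar\tau$ is symmetric. The edges $\bar x$ and $y$ begin at $v_1$ and $v_2$.
If $p$ identified them, then $\bar x=\bar e_1$ and $x\tau$ would not be
reduced. This proves the claim, and therefore
\[
\abs{p_\#(\gamma)}=\sum_i\abs{u_i},\qquad
\abs\gamma=\abs{p_\#(\gamma)}+k\abs\tau .
\]
Item (1) follows. So does (2), by taking $\gamma$ to realize the scale: each
red edge of $\gamma$ other than $e_1$ and $e_2$ occurs in some $u_i$.

For (3), observe that if $\tau_i=\tau_{i+1}$ then $\tau_iu_i$ is itself a
circuit crossing the fold, so $\abs{u_i}\ge m$. Among the remaining indices,
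$(\tau_i,\tau_{i+1})$ equals $(\tau,\bar\tau)$ as often as it equals
$(\bar\tau,\tau)$. Match each index $i$ of the first kind with an index $j$
of the second. Then $\tau u_i\bar\tau u_j$ is a circuit crossing the fold, so
$\abs{u_i}+\abs{u_j}\ge m$. Summing gives $\abs{p_\#(\gamma)}\ge km/2$, and
hence $\abs\gamma=\abs{p_\#(\gamma)}+2k\le(1+4/m)\abs{p_\#(\gamma)}$.
\end{proof}

We next show that folds of small scale are rare.

\begin{lemma}\label{counting}
Suppose that
$X_0\xrightarrow{p_1}X_1\xrightarrow{p_2}\cdots\xrightarrow{p_N}X_N$ is a
sequence of folds, that $b_1(X_0)\le n$, and that $t\ge0$. Then at most
$(2n-1)(t+2)$ of the $p_i$ are active of scale at most $t$.
\end{lemma}

\begin{proof}
For a subgraph $K$ of any $X_i$ put $c(K)=2b_1(K)-b_0(K)$. Then
$c(\emptyset)=0$ and $c(K)\le2n-1$. We use two properties of $c$.
\begin{description}
\item[(a)] $c(p_{i+1}(K))\ge c(K)$. Indeed $K\to p_{i+1}(K)$ is onto, and it
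is injective on first homology because $p_{i+1}$ is a homotopy equivalence.
\item[(b)] If a circuit $\delta$ does not lie in $K$, then
$c(K\cup\delta)>c(K)$. If $\delta$ is disjoint from $K$, it adds one
component with $b_1\ge1$. Otherwise $b_0$ does not increase and $b_1$ does
not decrease. Were both unchanged, $K$ would be a deformation retract of
$K\cup\delta$ and would contain all of its circuits.
\end{description}

Call $i$ \emph{small} if $p_i$ is active of scale at most $t$. For each small
$i$, Lemma~\ref{one fold}(2) gives a circuit $\delta_i\subset X_{i-1}$ that
crosses $p_i$ and passes through at most $t+2$ distinct red edges. Define
subgraphs $K_i\subset X_i$ by $K_0=\emptyset$ and
\[
K_i=\begin{cases}
p_i(K_{i-1}\cup\delta_i)&\text{if $i$ is small,}\\
p_i(K_{i-1})&\text{otherwise.}
\end{cases}
\]
Follow the number of red edges in the subgraph through this process. It rises
only when we adjoin a circuit $\delta_i\not\subset K_{i-1}$, and then by at
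most $t+2$. By (a) and (b) this happens at most $2n-1$ times. On the other
hand, for every small $i$ the application of $p_i$ lowers the number by one,
since both folded edges are red and lie in $\delta_i$. The number starts at
zero and is never negative, so there are at most $(2n-1)(t+2)$ small indices.
\end{proof}

\section{Proof of Proposition~\ref{main}}\label{proof}

Write $L=L(f)$ and $D=2n-1$. We may assume that $L\ge1$. The edges of $G$
with trivial image form a forest. Collapse its components, subdivide so that
each edge maps to a single edge of $G'$, and give each edge the color of its
image. The resulting graph $X_0$ has $L$ red edges. Its circuits correspond
to those of $G$, and the circuit corresponding to $\gamma$ crosses red edges
exactly $\abs{f(\gamma)}$ times.

We now fold as in \cite{Sta}. If the map $X_0\to G'$ is not an immersion,
then two distinct oriented edges with a common initial vertex have the same
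image. Their terminal vertices are distinct by $\pi_1$-injectivity, so the
map factors through a fold. Each fold removes an edge, so repeating this step
ends with a factorization
\[
X_0\xrightarrow{p_1}X_1\xrightarrow{p_2}\cdots\xrightarrow{p_N}X_N
\longrightarrow G'
\]
whose last map is a color preserving immersion. For a circuit
$\gamma\subset G$ let $\gamma_i$ be the corresponding circuit in $X_i$. Every
circuit of $X_i$ arises in this way, and by Lemma~\ref{one fold}(1),
\[
\abs{f(\gamma)}=\abs{\gamma_0}\ge\abs{\gamma_1}\ge\dots\ge\abs{\gamma_N}
=\abs{f_\#(\gamma)} .
\]
If $p_i$ were active of scale zero, some $\gamma$ would have
$\abs{\gamma_{i-1}}>0=\abs{\gamma_i}$, contrary to $(*)$.

List the scales of the active folds in increasing order as
$1\le m_1\le\dots\le m_q$. Each active fold removes a red edge, so $q\le L$.
By Lemma~\ref{one fold},
\[
\abs{f(\gamma)}\le\abs{f_\#(\gamma)}\prod_{j=1}^q\Bigl(1+\frac4{m_j}\Bigr).
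\]
The factors with $j\le2D$ are each at most $5$. Lemma~\ref{counting} with
$t=m_j$ gives $j\le D(m_j+2)$. For $j=2D+i$ with $i\ge1$ this says that
$m_j\ge i/D$, and so $1+4/m_j\le1+4D/i\le(1+1/i)^{4D}$. Therefore
\[
\prod_{j=1}^q\Bigl(1+\frac4{m_j}\Bigr)
\le5^{2D}\prod_{i=1}^{L-1}\Bigl(\frac{i+1}{i}\Bigr)^{4D}
=5^{2D}L^{4D}\le(3L)^{4D}.
\]
Since $4D=8n-4$, this is the required estimate. \qed

\begin{thebibliography}{BFH00}

\bibitem[AB12]{AB}
Y.~Algom-Kfir and M.~Bestvina, \emph{Asymmetry of Outer Space}, Geom.
Dedicata \textbf{156} (2012), 81--92.

\bibitem[BFH00]{BFH}
M.~Bestvina, M.~Feighn, and M.~Handel, \emph{The Tits alternative for
$\Out(F_n)$. I. Dynamics of exponentially-growing automorphisms}, Ann. of
Math. \textbf{151} (2000), 517--623.

\bibitem[BH92]{BH}
M.~Bestvina and M.~Handel, \emph{Train tracks and automorphisms of free
groups}, Ann. of Math. \textbf{135} (1992), 1--51.

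\bibitem[DKL14]{DKL}
S.~Dowdall, I.~Kapovich, and C.~J. Leininger, \emph{Unbounded asymmetry of
stretch factors}, C. R. Math. Acad. Sci. Paris \textbf{352} (2014), 885--887.

\bibitem[FH11]{FH}
M.~Feighn and M.~Handel, \emph{The recognition theorem for $\Out(F_n)$},
Groups Geom. Dyn. \textbf{5} (2011), 39--106.

\bibitem[FM11]{FM}
S.~Francaviglia and A.~Martino, \emph{Metric properties of Outer Space},
Publ. Mat. \textbf{55} (2011), 433--473.

\bibitem[HM07]{HM}
M.~Handel and L.~Mosher, \emph{The expansion factors of an outer automorphism
and its inverse}, Trans. Amer. Math. Soc. \textbf{359} (2007), 3185--3208.

\bibitem[LSV13]{LSV}
M.~Ladra, P.~V. Silva, and E.~Ventura, \emph{Bounding the gap between a free
group (outer) automorphism and its inverse}, arXiv:1212.6749.

\bibitem[Lym22]{Lym}
R.~A. Lyman, \emph{CTs for free products}, arXiv:2203.08868.

\bibitem[Sta83]{Sta}
J.~Stallings, \emph{Topology of finite graphs}, Invent. Math. \textbf{71}
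(1983), 551--565.

\bibitem[Syr15]{Syr}
D.~Syrigos, \emph{Asymmetry of Outer Space of a free product},
arXiv:1507.01849.

\end{thebibliography}

\end{document}
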